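\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Higgs bounds on heavy chiral fermions\\ in arbitrary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Higgs data exclude a fourth family, but colorless fermions that owe their
mass to the Higgs doublet can hide by reversing the sign of the
$h\gamma\gamma$ amplitude. We treat this possibility for integer charges,
with no restriction on the number of multiplets, their isospins or their
Yukawa matrices. Up to charge conjugation, only 17 anomaly-free sets can
bring the one-loop amplitude within 40\% of its standard magnitude. We
derive the two-loop $O(G_Fm^2)$ correction for general representations and
bound it analytically for each set. Unless the $hVV$ couplings fall by more
than 10\% relative to the fermionic ones, the eleven sets that best imitate
the Standard Model raise $\Gamma(h\to\gamma\gamma)/\Gamma(h\to VV^*)$ by at
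least 25\%, and ten of them by at least 34\%. The other six obey an upper
bound. In a Gaussian comparison, Higgs measurements alone disfavor 16 of the
17 sets by more than two standard deviations. The last one is the model
already confronted with direct searches.
\end{abstract}

\newpage

{\bf 1.- Introduction.}
Whether the known quarks and leptons are the only fermions that take their
whole mass from electroweak symmetry breaking is a basic question about the
Standard Model (SM). The Higgs boson is well suited to answer it, because
such particles do not decouple from its loop-induced vertices \cite{LET},
and they correct its tree-level vertices by terms that grow with their mass
\cite{CFH}. Before the discovery, Diaz-Cruz \cite{DC} combined the two
effects to show how a Higgs signal would constrain a fourth family, mirror
families, and color sextets and octets. The LHC has since excluded the
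perturbative fourth family \cite{SM4}, and the conclusion is sometimes
stated for all chiral fermions \cite{review}.

The colorless case is more delicate. New charged leptons can contribute
about $-2$ times the SM amplitude for $h\to\gamma\gamma$, which leaves the
rate unchanged. Bizot and Frigerio \cite{BF} classified the extensions with
up to four multiplets and found larger sets that use this sign reversal. The
minimal one, made of two doublets and four singlets, also appears in
refs.~\cite{DLP,axion}. Barducci et al.\ \cite{Barducci} studied it, along
with a generalization to higher isospin. They found it compatible with Higgs
data at one loop, and excluded it by combining direct searches with
perturbative unitarity. Banta et al.\ \cite{Banta} surveyed non-decoupling
particles under the assumption of custodial symmetry. These analyses concern
particular families of models, and direct limits depend on the decay chains,
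which change when multiplets are added. We know of no treatment of arbitrary
field content and Yukawa couplings.

In this letter we give one, using only Higgs couplings. We add to the SM any
non-empty anomaly-free set of fermions such that:
a) all the new states become massive through renormalizable Yukawa couplings
to the single Higgs doublet, with no gauge-invariant mass terms and
negligible mixing with the known fermions;
b) the colorless states have integer electric charges, as in the SM;
c) the charged or colored states are heavier than 100 GeV, roughly the reach
of LEP.
We first reduce this infinite class to the 17 sets of Table~1. We then show
that none of them can reproduce the SM couplings; the result is
eq.~(\ref{main}). For the sets that come closest the reason is simple. Light
fermions enhance $h\to\gamma\gamma$ through finite-mass effects, heavy ones
enhance it relative to $h\to VV^*$ ($V=W,Z$) through their Yukawa couplings,
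and no spectrum avoids both.

\bigskip
{\bf 2.- Higgs vertices for general heavy fermions.}
A Yukawa coupling to a doublet joins an $SU(2)$ multiplet of even dimension
to one of odd dimension. Conjugating fields where necessary, we take all even
multiplets to be left-handed and all odd ones right-handed. Every massive
state is then a Dirac fermion, and it couples to $h$ with strength $m_i/v$,
where $v=246.2$ GeV. We write $\kappa_g$, $\kappa_\gamma$, $\kappa_V$ and
$\kappa_\psi$ for the Higgs couplings to gluons, photons, weak bosons and SM
fermions, divided by their SM values.

A fermion of mass $m>m_h/2$ enters $hgg$ and $h\gamma\gamma$ through
\cite{LET}
\begin{equation}
I(m)=4\int_0^1\! ds\int_0^{1-s}\! ds'\,\frac{1-4ss'}{1-ss'm_h^2/m^2}
=\frac43+\frac{7m_h^2}{90m^2}+\dots ,
\end{equation}
and all the terms of the series are positive. From now on masses are measured
in units of 100 GeV. For $m_h=125.1$ GeV and $m\geq1$,
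\begin{equation}
\frac43+\frac{c_0}{m^2}\leq I(m)\leq1.48,\qquad c_0=0.1217 .
\label{I}
\end{equation}
A colored sector contains an even multiplet, and so at least two Dirac
fermions with Dynkin index $\geq1/2$. Since $I(m_t)=1.38$, this gives
$\kappa_g^2>8$, which is excluded as for the fourth family. We therefore
consider only colorless fermions.

Let $M$ be their mass matrix and $M_Q$ its block of electric charge $Q$.
Summing over Dirac fermions, define
\begin{equation}
N=\sum_iQ_i^2,\quad \Omega=\sum_im_i^2,\quad \xi=2\eta\,\Omega,\quad
\eta=\frac{(100\ {\rm GeV})^2}{16\pi^2v^2}=1.0446\times10^{-3}.
\end{equation}
We keep the full mass dependence of the one-loop $h\gamma\gamma$ amplitude.
In the first correction to each vertex we keep the terms of order $G_Fm^2$,
where $m$ is a new mass or $m_t$. These terms are known for a sequential
doublet \cite{CFH,DGK}. To obtain them in general we use the
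renormalization-group form of the low-energy theorem \cite{KS}.

Let $Y^j$ ($j=1,\dots,4$) be the mass matrices obtained by pointing the
vacuum along each of the four real components of the doublet, with $Y^1=M$,
and set
\begin{equation}
\Gamma_L=\sum_jY^jY^{j\dagger},\qquad
\Gamma_R=\sum_jY^{j\dagger}Y^j,\qquad
U=\sum_jY^jM^\dagger Y^j .
\end{equation}
According to the general renormalization-group equations \cite{MV}, the new
fermions add $-\xi$ to $d\ln\phi/d\ln\mu$, where $\phi$ is the Higgs
background, and
\begin{align}
\frac{dM}{d\ln\mu}&=\eta\left[\tfrac12\Gamma_LM+\tfrac12M\Gamma_R+2U\right],
\label{rgM}\\
\frac{d}{d\ln\mu}\frac{2\pi}{\alpha}\bigg|_{\rm new}
&=-\frac43N+\eta\,{\rm Tr}\,Q^2(\Gamma_L+\Gamma_R).
\label{rga}
\end{align}
The Higgs anomalous dimension is absent from (\ref{rgM}) because it cancels
between the Yukawa couplings and $\phi$.

Now integrate out the new fermions at constant $\phi$. The SM fermion masses
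stay proportional to $\phi$. The squared masses of $W$ and $Z$ cannot depend
on $\mu$, so they are proportional to
$\phi^2[1-2\xi\ln(\phi/\mu)+{\rm const}]$. Higgs couplings are derivatives
of masses with respect to $\phi$, times a common normalization. Hence
\begin{equation}
\kappa_W/\kappa_\psi=\kappa_Z/\kappa_\psi=1-\xi,\qquad \kappa_g=\kappa_\psi ,
\label{kV}
\end{equation}
for any representations and any value of the parameter $T$.

For the photon let $\Phi=2\pi/\alpha-2\pi/\alpha_{\rm low}$ be the threshold
correction. It depends on the Yukawa couplings and on $\phi/\mu$, and at one
loop it equals $\frac43\sum_QQ^2\ln|\det(M_Q/\mu)|$. The local
$h\gamma\gamma$ amplitude is $\kappa_\psi\,\partial\Phi/\partial\ln\phi$. The
total derivative $d\Phi/d\ln\mu$ is given by (\ref{rga}). By the chain rule
it also equals
$-\partial\Phi/\partial\ln\phi+\frac43\sum_QQ^2\,d\ln|\det M_Q|/d\ln\mu$.
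Using (\ref{rgM}) we find
$\partial\Phi/\partial\ln\phi=\frac43N+\eta\Delta$, with
\begin{equation}
\Delta=-\frac13{\rm Tr}\,Q^2(\Gamma_L+\Gamma_R)
+\frac83\sum_{Q\neq0}Q^2\,{\rm Re}\,\tau_Q,\qquad
\tau_Q={\rm Tr}\,M_Q^{-1}U_Q .
\label{Delta}
\end{equation}
The other terms of this order come from the $W$ and top loops, evaluated with
the couplings (\ref{kV}) \cite{DGK}. The full amplitude is therefore
\begin{equation}
-A_0\kappa_\gamma=\kappa_\psi\left[-A_0+A_W\xi+A_1+\eta\Delta\right],\qquad
A_1=(1+\delta_t)\sum_iQ_i^2I(m_i).
\label{amp}
\end{equation}
Here $A_W=8.33$ is the magnitude of the $W$ loop. The SM amplitude has
magnitude $A_0=6.55$, which corresponds to the width of 9.3 keV and includes
the SM radiative corrections \cite{YR4}. Finally,
$\delta_t=\frac72x_t=0.0109$, with $x_t=\eta m_t^2$, is the universal
top-quark correction \cite{DGK,FKS}.

As a check, apply the method to the top quark with a massless bottom. Then
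$\kappa_\psi=1+\frac72x_t$, $\xi=6x_t$, $d\ln m_t/d\ln\mu=3x_t$ and
$\eta\,{\rm Tr}\,Q^2(\Gamma_L+\Gamma_R)=\frac{26}{3}x_t$, and only the top
enters the determinant. For $m_h\ll m_W$, where $A_W=7$, the correction to
the amplitude is
\begin{equation}
\left[7\cdot\frac52+\frac{16}{9}\Big(\frac72+3\Big)-\frac{26}{3}\right]x_t
=\frac{367}{18}\,x_t .
\end{equation}
This agrees with the diagrammatic two-loop result
$\frac{367}{108}N_cx_t$ of ref.~\cite{FKS}, whose amplitudes are half of ours.

The unknown factor $\kappa_\psi$ and the total width cancel in
$R=-\kappa_\gamma/\kappa_V$. The square of $R$ is the ratio
$\Gamma(h\to\gamma\gamma)/\Gamma(h\to VV^*)$ in units of its SM value.
Expanding to first order in the corrections,
\begin{equation}
R=\frac{A_1-A_0+\eta\,(K\Omega+\Delta)}{A_0},\qquad K=2(A_1+A_W-A_0).
\label{R}
\end{equation}

\bigskip
{\bf 3.- Fermion sets allowed at one loop.}
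Each Dirac fermion has its left-handed part in an even multiplet. Such a
multiplet, of dimension $d$, has $d/2$ odd charges. So $N$ has the parity of
the number of multiplets with $d\equiv2$ mod 4, and the absence of the global
$SU(2)$ anomaly \cite{Witten} means that $N$ is even. At one loop
$R=\sum_iQ_i^2I(m_i)/A_0-1$, and (\ref{I}) gives $|R|<0.6$ for $N=2,4,6$ and
$R>1.44$ for $N\geq12$. Both ranges lie more than eight standard deviations
from the data quoted in section 5. Only $N=8$ and $N=10$ remain.

Label a multiplet by the interval $[q_1,q_2]$ of its charges. Two multiplets
can share a Yukawa coupling exactly when one interval is the other with an
endpoint removed. An even multiplet containing a charge $|Q|\geq3$ would give
$N\geq13$. The left-handed multiplets are thus among
\begin{equation}
D_+=[0,1],\qquad X_+=[1,2],\qquad F_+=[-1,2]
\end{equation}
and their images $D_-,X_-,F_-$ under $Q\to-Q$. They contribute 1, 5 and 6 to
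$N$. The right-handed ones are among the singlets $S_q=[q,q]$ and the
triplets $T_0=[-1,1]$, $T_+=[0,2]$, $T_-=[-2,0]$. The quintet $[-2,2]$ cannot
occur, since its extreme components would need both $F_+$ and $F_-$.

Use the same symbols for the multiplicities, and write $\delta D=D_+-D_-$,
etc. The $SU(2)^2U(1)$ anomaly cancels if
\begin{equation}
\delta D+3\,\delta X+10\,\delta F=8\,\delta T .
\label{anom}
\end{equation}
The other local anomalies then vanish, because the spectrum is vector-like
under $Q$. The numbers of singlets are fixed by requiring each $M_Q$ to be
square. Up to $Q\to-Q$ there are four cases.

i) No $X$ or $F$. There is no charge $\pm2$, so $T_\pm=0$. Then
$D_+=D_-=N/2$, and $T_0$ ranges from 0 to $N/2$.

ii) Two $X$. These exhaust $N=10$. There is no neutral state and hence no
triplet, so $X_+=X_-=1$.

iii) One $X_+$. Now $D_++D_-=N-5$, $T_-=0$ and $T_+\leq1$. If $T_+=0$,
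eq.~(\ref{anom}) gives $(D_+,D_-)=(0,3)$ or $(1,4)$. Moreover $T_0\leq D_+$,
since the charge $+1$ component of $T_0$ couples only to $D_+$. If $T_+=1$,
then $(D_+,D_-)=(5,0)$, and $T_0=0$ because there is no charge $-1$.

iv) One $F_+$. Its extreme components require $T_+=1$ and $T_0\geq1$, while
$T_-=0$. So $(D_+,D_-)=(0,2)$ or $(1,3)$. Counting the states of charge $+1$
gives $1+T_0\leq1+D_+$, which leaves $(1,3)$ with $T_0=1$.

The resulting 17 sets are listed in Table~1. All of them can be made massive.
Indeed, each is a union of blocks of four kinds: a doublet with two singlets,
$(D_+,D_-;T_0,S_0)$, $(X_+,D_+;T_+,S_1)$ and $(F_+,D_+;T_+,T_0)$. In a block
every $M_Q$ is at most $2\times2$, with an independent coupling in each
entry. Set $\mathsf B$ is the minimal model of refs.~\cite{BF,Barducci}. Set
$\mathsf E$ is the only one in which gauge invariance forbids all explicit
masses other than those of the neutral singlets.

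\bigskip
{\bf 4.- Two-loop bounds on the remaining sets.}
We now bound (\ref{R}) over all complex Yukawa matrices with charged masses
$m_i\geq1$ and with $\xi\leq0.1$, so that $\Omega<48$. No lower limit is
placed on the neutral masses. The difficulty is the factor $M_Q^{-1}$ in
(\ref{Delta}), which can enhance terms of either sign.

To compute $U$ we use Schwinger's oscillators $a,b$. The component $Q$ of
$[q_1,q_2]$ has occupation numbers $n_a=Q-q_1$ and $n_b=q_2-Q$. Each Yukawa
term in $M$ is a flavor matrix $y$ times one of $a,b,a^\dagger,b^\dagger$, as
listed in Table~2. We write $|y|^2={\rm Tr}\,y^\dagger y$, and $w_y$ for the
contribution of $y$ to $\Omega$; a subscript $\pm$ that is omitted is summed
over. The matrices $\Gamma_{L,R}$ commute with $SU(2)$, and $y$ contributes
$4w_y$ to the trace of each. The first term of (\ref{Delta}) is thus
$-\sum_y\omega_yw_y$, where
$\omega_y=\frac43(\langle Q^2\rangle_L+\langle Q^2\rangle_R)$ and the
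averages run over the two multiplets that $y$ joins.

The matrices $Y^j$ follow from $M$ by the replacements $a\to z_1a+z_2b$ and
$b\to z_1^*b-z_2^*a$, with $(z_1,z_2)=(1,0),(i,0),(0,1),(0,i)$. Let $\sigma$
be the oscillator in $M^\dagger$. The sum over $j$ in $U$ acts on the two
outer oscillators as
\begin{align}
a\sigma a^\dagger,\ b\sigma b^\dagger&\to
2(a\sigma a^\dagger+b\sigma b^\dagger)=2(d+1+\nu)\,\sigma,\nonumber\\
a^\dagger\sigma a,\ b^\dagger\sigma b&\to
2(a^\dagger\sigma a+b^\dagger\sigma b)=2(d-2+\nu)\,\sigma,\nonumber\\
a\sigma b,\ -b\sigma a&\to2(a\sigma b-b\sigma a),\nonumber\\
a^\dagger\sigma b^\dagger,\ -b^\dagger\sigma a^\dagger&\to
2(a^\dagger\sigma b^\dagger-b^\dagger\sigma a^\dagger),
\end{align}
and gives zero otherwise. Here $d$ is the dimension of the initial multiplet,
and $\nu=1$ or 0 according to whether $\sigma$ creates or annihilates. So $U$
has the form of $M$, with each $y$ replaced by
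\begin{align}
U_p&=-2xx^\dagger p,\nonumber\\
U_x&=-2pp^\dagger x+2xe_+^\dagger e_++6\ell u^\dagger e_+,\nonumber\\
U_\ell&=-2\ell u^\dagger u+2xe_+^\dagger u,\nonumber\\
U_{e_+}&=(6t_+t_+^\dagger-2n_+n_+^\dagger)e_++2e_+x^\dagger x
        +6u\ell^\dagger x,\nonumber\\
U_{e_-}&=(6t_-t_-^\dagger-2n_-n_-^\dagger)e_-,\nonumber\\
U_u&=2(n_+n_+^\dagger+t_+t_+^\dagger)u-2u\ell^\dagger\ell
     +2e_+x^\dagger\ell+8t_+g^\dagger f,\nonumber\\
U_{t_+}&=2(e_+e_+^\dagger+uu^\dagger)t_+-2t_+t_-^\dagger t_-
     +2n_+n_-^\dagger t_-+8uf^\dagger g,\nonumber\\
U_{t_-}&=2e_-e_-^\dagger t_--2t_-t_+^\dagger t_+
     +2n_-n_+^\dagger t_++8t_-g^\dagger g,\nonumber\\
U_f&=-2gg^\dagger f+4gt_+^\dagger u,\nonumber\\
U_g&=-2ff^\dagger g+4gt_-^\dagger t_-+4fu^\dagger t_+ .
\label{U}
\end{align}
Products of couplings that never occur in the same set are omitted, and
$U_{n_\pm}$ is not needed. Set $\mathsf B$ consists of two decoupled
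conjugate copies of $(X_+;S_1,S_2)$.

We use three elementary facts. First, $M_Q^{-1}$ has operator norm at most 1
for $Q\neq0$. In particular, every row and column of $M_Q$ has length at
least 1.

Second, if $w_1+w_2+w_3\leq48$ then
$\sqrt{w_1w_2w_3}\leq4(w_1w_2w_3)^{1/3}$. The inequality of the means then
gives, for positive $b_i$,
\begin{equation}
c\sqrt{w_1w_2w_3}\leq b_1w_1+b_2w_2+b_3w_3
\quad{\rm whenever}\quad b_1b_2b_3\geq(4c/3)^3 .
\label{amgm}
\end{equation}
A term $w\sqrt{w'}$ is covered by taking $w_1=w_2=w/2$.

Third, $(H^{-1})_{rr}\geq1/H_{rr}$ for a positive matrix $H$. Therefore
$\sum_iQ_i^2/m_i^2\geq\sum_rQ_r^2/|r|^2$, where $r$ runs over the rows of the
charged mass matrices. For $N=10$ we have $A_1>13.478$ and $K>30$, so
\begin{equation}
R\geq1.057+\frac1{A_0}\Big[c_0\sum_r\frac{Q_r^2}{|r|^2}+\eta P\Big],\qquad
P=30\,\Omega+\Delta .
\label{RP}
\end{equation}
If $P\geq\sum_rk_r|r|^2$ with $k_r\geq0$, minimizing row by row gives
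\begin{equation}
R\geq1.057+0.00344\,J,\qquad J=\sum_r|Q_r|\sqrt{k_r},
\label{J}
\end{equation}
since $2\sqrt{c_0\eta}/A_0>0.00344$. It remains to find the $k_r$.

\medskip
{\it Sets $\mathsf A$.} Here $M_1=(e_+,\sqrt2t_+)$, and (\ref{U}) can be
arranged as
\begin{align}
U_1={}&-2n_+n_+^\dagger M_1
+M_1\begin{pmatrix}0&2\sqrt2e_+^\dagger t_+\\
3\sqrt2t_+^\dagger e_+&-2t_-^\dagger t_-\end{pmatrix}\nonumber\\
&+\Big(0,\ 2\sqrt2\,n_+(n_+^\dagger t_++n_-^\dagger t_-)\Big).
\end{align}
It follows that
\begin{equation}
\big|\tau_1+2|n_+|^2+2|t_-|^2\big|\leq
2\sqrt2\,|n_+|\big(|n_+||t_+|+|n_-||t_-|\big),
\label{tauA}
\end{equation}
and likewise for $\tau_{-1}$ with the subscripts exchanged. Adding the two
and using the Cauchy--Schwarz inequality,
\begin{equation}
\Big|\Delta+2w_e+6w_n+\frac{10}3w_t\Big|\leq\frac{32}{3\sqrt3}\,w_n\sqrt{w_t}.
\label{DA}
\end{equation}
Now apply (\ref{amgm}) with $c=64/(3\sqrt3)$, for which $(4c/3)^3<4430$. The
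right side of (\ref{DA}) is at most $24w_n+8w_t$, and also at most
$17.4w_n+14.73w_t$. Hence
\begin{equation}
P\geq28\Big(w_e+\frac23w_t\Big),\qquad \Delta\leq11.4\,\Omega .
\label{PA}
\end{equation}
The first bound says that $k_r=28$ for every charged row. For $N=10$ this
gives $J=10\sqrt{28}>52.9$.

\medskip
{\it Sets $\mathsf B$ and $\mathsf C$.} In these sets $\tau_2=-2|x|^2$.
Without triplets, the terms $2xe_+^\dagger e_+$ and $2e_+x^\dagger x$ in
(\ref{U}) add to each row of $M_1$ a multiple of another row, so they drop
out of $\tau_1$. For $\mathsf B$, $\mathsf C'$ and $\mathsf C_0$ we obtain
\begin{equation}
\Delta=-14w_p-26w_x-2w_e-6w_n .
\label{DB}
\end{equation}
For $\mathsf C_1$ the matrix $M_1$ is triangular, with diagonal entries $x$
and $\sqrt2t_+$, and
\begin{equation}
\tau_1=-2|p|^2+4|e_+|^2-2|t_-|^2+2n_+n_-^\dagger t_-/t_+ .
\end{equation}
Since $\sqrt2|t_+|\geq1$, the quantity ${\rm Re}\,\tau_1+2|p|^2$ obeys the
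lower bound that (\ref{tauA}) gives for ${\rm Re}\,\tau_1$. The charge $-1$
sector has the same form as in the sets $\mathsf A$. In all these cases,
therefore, $P\geq16w_p+4w_x+28(w_e+\frac23w_t)$. This gives $J=20$ for
$\mathsf B$, and $J=10+5\sqrt{28}>36.4$ for $\mathsf C_0$ and $\mathsf C_1$.

\medskip
{\it Set $\mathsf E$.} We drop the subscript $+$. Here $M_2=\sqrt2\ell$, so
$\tau_2=-2|u|^2+2xe^\dagger u/\ell$. For charge 1,
\begin{align}
M_1&=\begin{pmatrix}\ell&x\\u&e\end{pmatrix},\nonumber\\
U_1&=\begin{pmatrix}0&2xe^\dagger+6\ell u^\dagger\\
2ex^\dagger+6u\ell^*&-2nn^\dagger\end{pmatrix}M_1
+\begin{pmatrix}-8\ell|u|^2&0\\4nn^\dagger u-8u|\ell|^2&0\end{pmatrix}.
\end{align}
Rotate the five doublets so that only the first couples to the triplet. Call
the rows of $e$ in this basis $e_1,\dots,e_5$, and let $\ell$ and $u$ now
stand for $|\ell|$ and $|u|$. Then
\begin{equation}
{\rm Re}\,\tau_1\geq-2|n|^2-4|n|^2u-8\ell u\sqrt{\ell^2+u^2},\qquad
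{\rm Re}\,\tau_2\geq-2u^2-(|x|^2+|e_1|^2)\frac u\ell .
\end{equation}
The rows $e_2,\dots,e_5$ contribute at least 4 to $\Omega$. Thus
$w=|x|^2+|e_1|^2+|n|^2$ satisfies $w\leq44-3\ell^2-3u^2$, and
$\frac{64}3\sqrt{\ell^2+u^2}<81.72$. Inserting these bounds in (\ref{Delta}),
\begin{align}
P-28\sum_{j=2}^5|e_j|^2
&\geq\frac{220}3\ell^2+60u^2-81.72\,\ell u+24w
 -\frac{32}3wu\max(1,1/\ell)\nonumber\\
&\geq45.5\,\ell^2+\Big[60(u-0.681\ell)^2-\frac{32}3w\Big(u-\frac94\Big)\Big]
\nonumber\\
&\qquad-\frac{32}3wu\max(0,1/\ell-1).
\label{PE}
\end{align}
The square bracket is non-negative. This is clear for $u\leq\frac94$. For
$u>\frac94$, use $(u-0.681\ell)^2\geq4(u-\frac94)(\frac94-0.681\ell)$ and
$w\leq28.82-3\ell^2$. The bracket is then at least
$(u-\frac94)(32\ell^2-163.5\ell+232.5)$, and this quadratic has no real root.

For $\ell\geq1$ we may thus take $k_r=22.75$ for the doubly charged row and
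$k_r=28$ for four others. This gives $J=2\sqrt{22.75}+4\sqrt{28}>30.7$. In
units of $\eta$, the doubly charged row contributes
$2\sqrt{233\cdot45.5}\simeq206$ to the bracket of (\ref{RP}) in this bound,
where $233=2c_0/\eta$. For $1/\sqrt2\leq\ell<1$ we have
$\frac{32}3wu\leq\frac{32}3(42.5-3u^2)u<657$. That row and the last term of
(\ref{PE}) then contribute together at least
\begin{equation}
\frac{233}{\ell^2}-657\Big(\frac1\ell-1\Big)+45.5\,\ell^2>193+22>206 .
\end{equation}
So (\ref{J}) holds with $J=30.7$ in this range too.

\medskip
{\it Set $\mathsf G$.} Here $f,g,u,t_+$ are numbers and $M_2=\sqrt3f$. The
matrix $M_{-1}$ is block triangular, with diagonal blocks $\sqrt3g$ and
$e_-$. Write
\begin{equation}
M_1=\begin{pmatrix}\sqrt2f&g\\u&\sqrt2t_+\end{pmatrix},\qquad
\theta=-\frac{gu}{\det M_1},\qquad 1-\theta=\frac{2ft_+}{\det M_1}.
\end{equation}
From (\ref{U}),
\begin{align}
\tau_2&=-2|g|^2+4gt_+^*u/f,\nonumber\\
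\tau_{-1}&=-2|f|^2+10|t_-|^2-2|n_-|^2+4fu^*t_+/g,\nonumber\\
\tau_1&=-6|g|^2-2|t_-|^2+4fn_+n_-^\dagger t_-/\det M_1\nonumber\\
&\quad-\theta\,(3w_f+2w_{t_+}-w_g-2w_{t_-}-2w_{n_+}).
\end{align}
The terms of $P$ without a denominator or a factor $\theta$ add up to
\begin{equation}
\frac{224w_f+188w_g+244w_u+256w_{t_+}+320w_{t_-}}9
+28w_{e_-}+\frac{88}3w_{n_+}+24w_{n_-}.
\end{equation}
We have $|f|,|g|\geq1/\sqrt3$ and $|f/\det M_1|\leq1/\sqrt2$. The three terms
with an explicit denominator therefore lower $P$ by at most
\begin{equation}
10.057\sqrt{w_gw_{t_+}w_u}+2.515\sqrt{w_fw_{t_+}w_u}
+4.355\sqrt{w_{n_+}w_{n_-}w_{t_-}} .
\end{equation}
By (\ref{amgm}) with equal $b_i$, these remove at most 13.41, 3.36 and 5.81,
respectively, from the coefficient of each $w$ they contain.

The entries of $M_1^{-1}$ are at most 1 in modulus, so
$|\theta|\leq\min(|g|,|u|)$ and $|1-\theta|\leq\sqrt2\min(|f|,|t_+|)$. Hence
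\begin{equation}
-\frac{\sqrt2}3\sqrt{w_f+w_{t_+}}\leq{\rm Re}\,\theta\leq\frac13\sqrt{w_g+w_u}.
\end{equation}
Depending on the sign of ${\rm Re}\,\theta$, the $\theta$ term lowers $P$ by
at most $\frac83(w_f+w_{t_+})\sqrt{w_g+w_u}$ or
$\frac83(w_g+w_{t_-}+w_{n_+})\sqrt{w_f+w_{t_+}}$. By (\ref{amgm}), either
removes at most $64/9$ from each coefficient involved. What is left is
\begin{equation}
P\geq14.4w_f+0.35w_g+3.2w_u+4.5w_{t_+}+22w_{t_-}+28w_{e_-}.
\end{equation}
The quartet rows of charge $2,1,-1$ have squared lengths $w_f/2$,
$w_f/3+w_g/6$ and $w_g/2$, and we assign them $k_r=28$, 1 and $\frac14$. The
$D_+$ row has squared length $(w_u+2w_{t_+})/3$, and we assign it $k_r=6$.
The three $D_-$ rows add up to $w_{e_-}+\frac23w_{t_-}$, and take $k_r=28$.
Then $J=5\sqrt{28}+\frac32+\sqrt6>30.4$.

\medskip
{\it Sets with $N=8$.} For these we need an upper bound. Eq.~(\ref{I}) gives
$10.7<A_1<11.97$ and $24<K<27.5$. Eqs.~(\ref{PA}) and (\ref{DB}) give
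$-30\,\Omega\leq\Delta\leq11.4\,\Omega$. Inserting these in (\ref{R}) yields
$0<R\leq0.83+3\xi$.

\medskip
Collecting the cases, every set of Table~1, with any Yukawa matrices allowed
by a)--c), has either $\kappa_V/\kappa_\psi<0.9$ or
\begin{equation}
\boxed{\begin{array}{ll}
R\geq1.12 & \mbox{for set }\mathsf B,\\[2pt]
R\geq1.16 & \mbox{for the other ten sets with }N=10,\\[2pt]
0<R\leq0.83+3(1-\kappa_V/\kappa_\psi) & \mbox{for the six sets with }N=8.
\end{array}}
\label{main}
\end{equation}
The bounds for the individual sets are given in Table~1. Each set stays a
finite distance from the SM point $|R|=\kappa_V/\kappa_\psi=1$. For
comparison, the usual one-loop estimate for set $\mathsf B$ is an increase of
about 10\% in the diphoton width \cite{DLP}, while (\ref{main}) gives
$R^2>1.25$.

\bigskip
{\bf 5.- Bounds from the LHC Higgs signal.}
The 2024 world averages of the signal strengths are
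$\mu_{\gamma\gamma}=1.10\pm0.06$, $\mu_{ZZ}=1.02\pm0.08$ and
$\mu_{WW}=1.00\pm0.08$ \cite{PDG}. All three channels are dominated by gluon
fusion, so the production rate approximately cancels in their ratios, and
\begin{equation}
|R|=1.044\pm0.041 .
\end{equation}
For $\xi$ we need fits in which $\kappa_\gamma$ is left free. ATLAS
\cite{ATLAS} finds
$(\kappa_W,\kappa_Z,\kappa_g,\kappa_\tau)=(1.05,0.99,0.95,0.93)$, with errors
$(0.06,0.06,0.07,0.07)$. CMS \cite{CMS} finds $(1.02,1.04,0.92,0.92)$, with
errors $(0.08,0.07,0.08,0.08)$. Taking weighted means and using (\ref{kV}),
\begin{equation}
\xi=-0.10\pm0.06 .
\end{equation}

Eq.~(\ref{main}) is proved for the expression (\ref{R}), which omits the
two-loop terms that do not grow with the fermion masses. We have not computed
those terms. Their natural size in $R$ is
$(g_2^2/16\pi^2)A_1/A_0\simeq0.006$ times a group factor, where $g_2$ is the
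$SU(2)$ coupling. Allowing a factor of five, we assign an error of 0.03 to
$R$. This is an estimate and not a bound.

We add the errors in quadrature. The alternative $\xi>0.1$ then lies
$3.3\sigma$ from the data. For $\xi\leq0.1$ the distance is at least
$3.6\sigma$ for the sets $\mathsf A_{5,k}$, $2.6\sigma$ for $\mathsf C_0$ and
$\mathsf C_1$, and $2.2\sigma$ for $\mathsf E$ and $\mathsf G$. The sets with
$N=8$ require $R-3\xi\leq0.83$, whereas the data give $1.34\pm0.19$, about
$2.7\sigma$ away. For set $\mathsf B$ our bound on $R$ is only $1.5\sigma$
from the data. This is the set that ref.~\cite{Barducci} excludes by direct
searches and perturbative unitarity, for the spectra and decay modes studied
there.

These significances are approximate, because they ignore correlations and
treat the errors as Gaussian. Those that involve $\xi$ also benefit from a
central value that lies $1.7\sigma$ below the SM one. The inequalities
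(\ref{main}) do not depend on the measured rates, and they can be imposed
directly on the likelihoods of the newer combinations \cite{comb}, which we
have not used.

\bigskip
{\bf 6.- Conclusions.}
We have examined all anomaly-free sets of heavy fermions that take their
whole mass from the SM Higgs doublet and whose colorless members have integer
charges. At one loop, Higgs rates reduce this class to 17 sets, and no
increase in the number of multiplets or in their isospin produces another.
The $O(G_Fm^2)$ corrections, eqs.~(\ref{kV}) and (\ref{Delta}), then separate
each of these sets from the SM for arbitrary mass splittings, mixings and
phases. Higgs data disfavor all of them but one by more than $2\sigma$, with
no input from oblique parameters or from the decays of the new particles. The
argument does not cover explicit mass terms, additional scalars or
fractionally charged leptons. A decisive exclusion of the whole class,
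including set $\mathsf B$, would need SM-like measurements of $|R|$ and
$\kappa_V/\kappa_\psi$ at the level of one or two percent, together with the
remaining two-loop gauge corrections.

\newpage
{\bf TABLE CAPTIONS}

\bigskip
Table 1. The anomaly-free colorless sets with $N=8$ or 10 that can be made
fully massive, up to $Q\to-Q$. The index $k$ counts the triplets $T_0$. It
runs from 0 to 4 in $\mathsf A_{4,k}$, from 0 to 5 in $\mathsf A_{5,k}$, and
from 0 to 1 in $\mathsf C_k$. The last column holds for $\xi\leq0.1$.

\bigskip
Table 2. The Yukawa matrices, the multiplets they join (right-handed to
left-handed), their oscillators, and the weights used in section 4.

\bigskip
{\bf Table 1}
\begin{center}\footnotesize
\begin{tabular}{||l|c|l|l|l||}
\hline
Set & $N$ & Left-handed & Right-handed & $R$\\ \hline
$\mathsf A_{4,k}$ & 8 & $4D_++4D_-$ &
 $kT_0+(4-k)(S_1+S_{-1})+(8-k)S_0$ & $\leq0.83+3\xi$\\ \hline
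$\mathsf C'$ & 8 & $X_++3D_-$ & $S_2+S_1+3S_0+3S_{-1}$ & $\leq0.83+3\xi$\\ \hline
$\mathsf A_{5,k}$ & 10 & $5D_++5D_-$ &
 $kT_0+(5-k)(S_1+S_{-1})+(10-k)S_0$ & $\geq1.23$\\ \hline
$\mathsf B$ & 10 & $X_++X_-$ & $S_2+S_1+S_{-1}+S_{-2}$ & $\geq1.12$\\ \hline
$\mathsf C_k$ & 10 & $X_++D_++4D_-$ & $kT_0+S_2+(2-k)S_1$ & $\geq1.18$\\
 & & & $\quad+(5-k)S_0+(4-k)S_{-1}$ & \\ \hline
$\mathsf E$ & 10 & $X_++5D_+$ & $T_++5S_1+4S_0$ & $\geq1.16$\\ \hline
$\mathsf G$ & 10 & $F_++D_++3D_-$ & $T_++T_0+3S_0+3S_{-1}$ & $\geq1.16$\\ \hline
\end{tabular}
\end{center}

\bigskip
{\bf Table 2}
\begin{center}
\begin{tabular}{||c|c|c|c|c||}
\hline
$y$ & Multiplets & Oscillator & $w_y/|y|^2$ & $\omega_y$\\ \hline
$p$ & $S_2\to X_+$ & $a^\dagger$ & 1 & 26/3\\ \hline
$x$ & $S_1\to X_+$ & $b^\dagger$ & 1 & 14/3\\ \hline
$e_+,\ e_-$ & $S_{\pm1}\to D_\pm$ & $a^\dagger,\ b^\dagger$ & 1 & 2\\ \hline
$n_+,\ n_-$ & $S_0\to D_\pm$ & $b^\dagger,\ a^\dagger$ & 1 & 2/3\\ \hline
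$t_+,\ t_-$ & $T_0\to D_\pm$ & $a,\ b$ & 3 & 14/9\\ \hline
$\ell$ & $T_+\to X_+$ & $a$ & 3 & 50/9\\ \hline
$u$ & $T_+\to D_+$ & $b$ & 3 & 26/9\\ \hline
$f$ & $T_+\to F_+$ & $a^\dagger$ & 6 & 38/9\\ \hline
$g$ & $T_0\to F_+$ & $b^\dagger$ & 6 & 26/9\\ \hline
\end{tabular}
\end{center}

\newpage
\end{document}
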